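\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{\underline{Theorem}}
\newtheorem{proposition}{\underline{Proposition}}
\newtheorem{lemma}{\underline{Lemma}}
\newtheorem{corollary}{\underline{Corollary}}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\len}{{\rm len}}

\begin{document}
\title{Latency Characterization of the Random Euclidean Traveling Repairman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The traveling repairman problem (TRP) asks for a route through $n$ customers that minimizes the sum of their waiting times. For random customers, the shortest route has been known since 1959 to obey a limit law. The minimum latency, however, has been determined only up to a constant factor. We prove its limit law for every compactly supported distribution in every dimension $d\ge2$. Our formulation shares a viewpoint with the capacity analysis of unmanned aerial vehicle (UAV) channels, where a speed-limited vehicle is treated as a means of time-sharing among fixed locations. First, we define a convex fixed-location region that depends only on $d$. We show that an integral of its dilates describes all asymptotically achievable waiting-time distributions. Next, we deduce that the minimum latency divided by $n^{2-1/d}$ converges almost surely to half the squared distance from the origin to this integral. All asymptotically optimal routes have the same limiting waiting-time distribution. Finally, we show that following shortest tours in order of decreasing customer density is strictly suboptimal for every density. We also characterize the best constants in the known two-sided latency estimate and prove that they differ, so that this estimate cannot be sharpened to an equality.
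\end{abstract}

\section{Introduction}
In 1959, Beardwood, Halton and Hammersley (BHH) \cite{BHH} proved that the shortest route through $n$ independent points with density $f$ on $[0,1]^d$ has length
\begin{align}\label{eq:BHH}
(\beta+o(1))\,n^{1-1/d}\int f^{1-1/d}
\end{align}
almost surely (a.s.), where $\beta>0$ depends only on $d$. This formula lets a planner estimate routing costs before the customers are known. Route length is the operator's cost, though. In food delivery or repair services, the customers care about how long they wait. The two objectives have rather different theories.

Length is a local objective: short tours of small cells can be joined into a nearly shortest tour of the whole region. This is the basis of Karp's partitioning algorithm \cite{Karp} and of the theory of subadditive Euclidean functionals \cite{Steele,Yukich}. For uniform points, Aldous and Krikun \cite{AK} obtained a limit for the shortest path through a prescribed fraction of the points.

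The sum of waiting times, called the latency, is not local, since each detour delays every later customer. Its minimization is the traveling repairman problem (TRP) \cite{Afrati,Blum}. Approximation schemes that cut the route into a few consecutive tours were given in \cite{AroraK,Sitters}. The closest work to ours is that of Blanchard, Jacquillat and Jaillet \cite{BJJ}, who studied the minimum latency $L_n$ of random points in the plane. In our notation, they found universal constants $0<c<C$ such that
\begin{align}\label{eq:BJJ}
c\,I(f)\le\liminf_{n\to\infty}\frac{\E L_n}{n^{3/2}}\le\limsup_{n\to\infty}\frac{\E L_n}{n^{3/2}}\le C\,I(f).
\end{align}
Here $I(f)$ is the case $d=2$ of
\begin{align}\label{eq:I}
I(f)=\frac12\iint f(x)f(y)\min\{f(x)^{-1/d},f(y)^{-1/d}\}\dd x\dd y .
\end{align}
Their upper bound comes from touring zones in order of decreasing density. With a shortest tour in each zone, this \emph{density-ordered touring} has normalized latency $\beta I(f)$. Estimate \eqref{eq:BJJ} leaves three questions open. Does the normalized latency converge, even for uniform points? Is the limit a universal multiple of $I(f)$, as the analogy with \eqref{eq:BHH} suggests? Is density-ordered touring asymptotically optimal?

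We answer these questions, framing the results in the time-sharing language of Wu, Xu and Zhang \cite{WXZ}, who characterized the capacity region of a two-user broadcast channel served by an unmanned aerial vehicle (UAV). They attach a convex rate region to each location and view a trajectory as a time-sharing of these regions. The stays at different locations can be reordered, and the flights between a few hovering locations cost nothing in the limit of a long mission. A supporting hyperplane then splits the trajectory problem into problems at single locations. In our setting, to hover at a location is to tour a selected set of customers near it. Our proof rests on two steps: the region of a location must be constructed, and the order of the stays, which now matters, must be accounted for. We obtain the following results for all $d\ge2$.
\begin{itemize}
\item First, we determine which waiting-time distributions are asymptotically achievable (Theorem \ref{thm:region}). They are described by a compact convex set $\G_f$ of functions, which is an integral of dilates of one fixed-location region $\G$.
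\item Next, we prove that $L_n/n^{2-1/d}$ converges a.s. to $\Lambda(f)=\frac12\min_{H\in\G_f}\|H\|_2^2$, and that the waiting times along near-optimal routes have a unique limiting distribution (Theorem \ref{thm:limit}). Limits for all continuous nondecreasing waiting costs follow as well.
\item Last, we prove that $\Lambda(f)<\beta I(f)$ for every density (Theorem \ref{thm:strict}). We also identify constants $0<\alpha<\bar\alpha\le\beta$ such that $\alpha I(f)\le\Lambda(f)\le\bar\alpha I(f)$, and neither can be improved (Theorem \ref{thm:sharp}). The lower bound is attained exactly by the uniform densities.
\end{itemize}
Thus the first question has a positive answer, and the other two have negative answers.

Section II sets up the model and the basic route construction. Sections III and IV treat a single location and a general distribution. Section V derives the limit law, Section VI compares it with density-ordered touring, and Section VII concludes.

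\emph{Notations:} We write $|S|$ for the size of a finite set or the volume of a cube. The length of a shortest path through $S$ is $T(S)$, with $T(\emptyset)=0$. The symbol $\Pi_t$ denotes a unit-intensity Poisson process on $[0,t]^d$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,\infty)$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cn}$ for some $c>0$ and all large $n$. For events concerning $\Pi_t$, replace $n$ by $t^d$. The constant $c$ may depend on all fixed parameters.

\section{System Model and Problem Formulation}
Fix $d\ge2$. Customers $X_1,X_2,\ldots$ are independent with a compactly supported law $\mu$. After scaling, $\mu$ is supported in $[0,1]^d$. Let $f$ be the density of its absolutely continuous part, and put $r(x)=f(x)^{-1/d}$. Integrals against $f$ are taken over $\{f>0\}$.

A route $\sigma$ is an ordering of the first $n$ customers. The vehicle starts at the first customer in this ordering and follows straight segments at unit speed. If $w_i(\sigma)$ is the time at which $X_i$ is served, the TRP is
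\begin{align}
\text{(P1)}:\quad L_n=\min_\sigma\sum_{i=1}^n w_i(\sigma).
\end{align}
We describe a route by its \emph{service curve}
\begin{align}\label{eq:curve}
N_\sigma(\tau)=\frac1n\big|\{i:w_i(\sigma)>\tau n^{1-1/d}\}\big|,\qquad\tau\ge0.
\end{align}
Its latency is $n^{2-1/d}\int_0^\infty N_\sigma$. We also use \eqref{eq:curve}, with the same $n$, for routes through other finite sets.

\subsection{Tour Length Properties}
We use the BHH theorem in its Poisson form: $T(\Pi_t)/t^d\to\beta$ in probability and in mean \cite{BHH,Steele}. We also need the following standard estimates. Put $\theta=(d-2)/(d-1)$, and let $\len(\Gamma;Q)$ be the distance that a curve $\Gamma$ travels in the interior of $Q$.

\begin{lemma}\label{lem:geo}
There is $\kappa=\kappa(d)$ such that the following hold in every cube $Q$ of side $t$.
\begin{enumerate}
\item For finite $S,S'\subset Q$, we have $T(S)\le\kappa t|S|^{1-1/d}$ and $T(S\cup S')\le T(S)+T(S')+\sqrt d\,t$.
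\item Any $2k$ points of $\partial Q$, with repetitions allowed, have a spanning cycle and a perfect matching of combined length at most $\kappa tk^\theta$.
\item If a polygonal curve $\Gamma$ visits a finite set $S\subset{\rm int}(Q)$, then $T(S)\le\len(\Gamma;Q)+\kappa t(1+|S|)^\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a constant for each part. The first bound in 1) is classical \cite{Few,Steele}, and the second follows by joining two paths. For 2), apply the first bound in dimension $d-1$ on each face (it is trivial in dimension one). Join the resulting paths into a cycle, and take alternate edges as the matching.

For 3), keep the maximal arcs of $\Gamma$ in ${\rm int}(Q)$ on which the points of $S$ are first visited. There are at most $|S|$ of them. At most two of their ends lie inside $Q$; extend these to $\partial Q$ at total cost at most $t$. Add the cycle and matching of 2) on the ends. The resulting multigraph is connected with even degrees, and an Euler circuit visits $S$.
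\end{proof}

\subsection{Cost Profiles and Hover-and-Fly Routes}
A \emph{list} is a finite family $(p_j,s_j)_{j=1}^K$ of pairs of positive numbers. It represents $K$ classes of customers, where class $j$ has mass $p_j$ and needs travel $s_j$ per unit mass. Its \emph{profile} is
\begin{align}
H(u)=\sum_jp_j\one\{u<s_j\},\qquad u>0.
\end{align}
More generally, a profile is any bounded, integrable, nonincreasing function $H\ge0$ on $(0,\infty)$. Define
\begin{align}\label{eq:NH}
B_H(u)=\int_0^uH,\qquad N_H(\tau)=\sup_{u>0}\frac{B_H(u)-\tau}{u}\quad(\tau\ge0).
\end{align}
The function $N_H$ is convex and nonincreasing, takes values in $[0,\sup H]$, and vanishes for $\tau\ge\|H\|_1$.

The next lemma shows how a profile accounts for the order of service. The order it uses is Smith's rule \cite{Smith}. The expression of the resulting cost as a squared norm is known in machine scheduling \cite{Cole}.

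\begin{lemma}\label{lem:profile}
Let $H,H'$ be profiles.
\begin{enumerate}
\item If $\|H-H'\|_1\le\delta$, then $N_H(\tau+\delta)\le N_{H'}(\tau)$ for all $\tau\ge0$, and $\|N_H-N_{H'}\|_1\le\delta(\sup H+\sup H')$.
\item If $H$ comes from a list with $s_1\le\dots\le s_K$, then $N_H$ starts at $\sum_jp_j$ and, for $j=1,\dots,K$ in turn, falls linearly by $p_j$ over a time $p_js_j$.
\item $\int_0^\infty N_H=\frac12\|H\|_2^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of 1) follows from $|B_H-B_{H'}|\le\delta$. It gives $(N_H-N_{H'})^+\le N_H-N_H(\cdot+\delta)$, whose integral is at most $\delta\sup H$. Exchanging $H$ and $H'$ yields the second claim.

Let $N$ be the function described in 2). The minimum of $\tau+uN(\tau)$ is reached when the classes with $s_j\le u$ have just been completed. It equals $\sum_jp_j\min(s_j,u)=B_H(u)$, so $N\ge N_H$. Taking $u=s_j$ gives equality on the $j$th segment, and both functions vanish after the last segment.

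For a list, 2) gives $\int N_H=\frac12\sum_{i,j}p_ip_j\min(s_i,s_j)=\frac12\|H\|_2^2$. Approximation from below by step functions, together with 1), proves 3) in general.
\end{proof}

A \emph{hover-and-fly route} tours the classes one at a time and flies directly from each tour to the next.

\begin{lemma}\label{lem:HF}
Let a finite set in $[0,1]^d$ be partitioned into $S_1,\dots,S_K$ with $|S_j|=np_j$ and $T(S_j)\le p_js_jn^{1-1/d}$. Let $H$ be the profile of the list $(p_j,s_j)$. Then some route satisfies $N_\sigma(\tau+\eta)\le N_H(\tau)$ for all $\tau\ge0$, where $\eta=2K\sqrt d/n^{1-1/d}$.
\end{lemma}
\begin{proof}
Arrange that $s_1\le\dots\le s_K$. Close a shortest path through each $S_j$ into a cycle, at cost at most $\sqrt d$. Subtract the mean edge length from each edge length of this cycle, and start the cycle where the partial sums are largest, as in the cycle lemma \cite{DM}. The $i$th customer is then reached within a fraction $(i-1)/|S_j|$ of the cycle. Traverse the cycles in order. The $i$th customer of $S_j$ has normalized waiting time at most $\sum_{l<j}p_ls_l+(i-1)s_j/n+\eta$. Now apply part 2) of Lemma \ref{lem:profile}.
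\end{proof}

\section{Region Characterization at a Fixed Location}
Near a given location, the suitably magnified customers resemble $\Pi_t$ with $t$ large. Call a list with $\sum_jp_j=1$ \emph{feasible} if, for every $\epsilon>0$, w.o.p. $\Pi_t$ has a partition $S_1,\dots,S_K$ with
\begin{align}\label{eq:feasible}
\big||S_j|-p_jt^d\big|\le\epsilon t^d,\qquad T(S_j)\le(p_js_j+\epsilon)t^d\qquad\text{for all }j.
\end{align}
Put $e(u)=\min\{1,(\kappa/u)^d\}$, which is integrable. The \emph{fixed-location region} $\G$ is the $L^1$ closure of the set of profiles $G\le e$ of feasible lists. Every way of partitioning a single cell produces a feasible list, as follows.

\begin{lemma}\label{lem:cell}
Fix $t_0>0$ and a measurable rule that partitions $\Pi_{t_0}$ into possibly empty sets $Z_1,\dots,Z_K$. Put
\begin{align}
p_j=t_0^{-d}\,\E|Z_j|,\qquad\ell_j=t_0^{-d}\big(\E T(Z_j)+2\sqrt d\,t_0\big).
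\end{align}
Then the pairs $(p_j,\ell_j/p_j)$ with $p_j>0$ form a feasible list.
\end{lemma}
\begin{proof}
Place a grid of $\lfloor t/t_0\rfloor^d$ cells in $[0,t]^d$, ordered so that consecutive cells share a face. Apply the rule in each cell. Link the paths of class $j$ in this order, passing through the center of any cell where the class is empty. Each link has length at most $2\sqrt d\,t_0$. The counts and lengths in different cells are independent and identically distributed (i.i.d.). They have exponential moments, being bounded by multiples of a Poisson variable. By the Chernoff bound, their averages are w.o.p. as close to their means as we wish.

The uncovered volume is $o(t^d)$, so for any $\delta>0$ it contains at most $\delta t^d$ points w.o.p. Adding these to one class costs at most $\kappa\delta^{1-1/d}t^d+\sqrt d\,t$. This gives \eqref{eq:feasible} for small $\delta$.
\end{proof}

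\begin{proposition}\label{prop:G}
The region $\G$ has the following properties.
\begin{enumerate}
\item It is convex and compact in $L^1$.
\item The profile of every feasible list is pointwise at least some member of $\G$.
\item It contains $\one_{(0,\beta)}$. Every $G\in\G$ satisfies $\|G\|_1\ge\beta$ and $G(0+)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix A.
\end{proof}

By 2), the restriction $G\le e$ discards only inferior profiles. By 3), each $G\in\G$ has the form $G(u)=\Prb(\xi>u)$ for a positive random variable $\xi$, the travel cost per customer. A single shortest tour corresponds to $\xi\equiv\beta$. The next result shows that postponing a few customers can save arbitrarily much travel per postponed customer.

\begin{proposition}\label{prop:skip}
For every $J>0$, there are $p\in(0,\beta/J)$ and $G\in\G$ such that $G\le\one_{(0,\beta-Jp)}+p$.
\end{proposition}
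\begin{proof}
See Appendix B.
\end{proof}

\section{Region Characterization for General Distributions}
At a location $x$, distances between customers are proportional to $r(x)$. A \emph{selection} is a Borel map $x\mapsto G_x\in\G$ with finitely many values. Its profile is
\begin{align}\label{eq:select}
H(u)=\int f(x)\,G_x\big(u/r(x)\big)\dd x.
\end{align}
The \emph{service region} $\G_f$ is the $L^1$ closure of the set of these profiles. If $f$ takes finitely many positive values $f_i$, on sets of volume $v_i$, then convexity and compactness of $\G$ give
\begin{align}\label{eq:step}
\G_f=\Big\{\sum_if_iv_i\,G_i(f_i^{1/d}\,\cdot):G_i\in\G\Big\}.
\end{align}

\begin{lemma}\label{lem:Gf}
Let $f,g\ge0$ have integral at most one on $[0,1]^d$. Then $\G_f$ is convex and compact in both $L^1$ and $L^2$. Its members have a common majorant that is bounded by $1$ and has integral at most $\|e\|_1$. The $L^1$ Hausdorff distance between $\G_f$ and $\G_g$ is at most $2\|e\|_1\|f-g\|_1^{1-1/d}$.
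\end{lemma}
\begin{proof}
Convexity is inherited from $\G$. The majorant is $\int f(x)e(u/r(x))\dd x$, whose integral is $\|e\|_1\int f^{1-1/d}\le\|e\|_1$. Helly's selection theorem and dominated convergence give compactness. For $G\in\G$ and $a\ge b>0$, monotonicity of $G$ gives
\begin{align*}
\|aG(a^{1/d}\cdot)-bG(b^{1/d}\cdot)\|_1&\le\|G\|_1\big[(a-b)a^{-1/d}+b^{1-1/d}-ba^{-1/d}\big]\\
&\le2\|e\|_1(a-b)a^{-1/d}\le2\|e\|_1(a-b)^{1-1/d}.
\end{align*}
The final bound also holds for $b=0$. Use the same selection for $f$ and $g$, integrate over $x$, and apply Jensen's inequality.
\end{proof}

\begin{theorem}\label{thm:region}
For every $\epsilon>0$, the following two statements hold w.o.p.
\begin{enumerate}
\item \emph{Achievability:} For every $H\in\G_f$, some route $\sigma$ satisfies $N_\sigma(\tau+\epsilon)\le N_H(\tau)$ for all $\tau\ge0$.
\item \emph{Converse:} For every route $\sigma$, some $H\in\G_f$ satisfies $N_\sigma(\tau)\ge N_H(\tau+\epsilon)$ for all $\tau\ge0$.
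\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

Achievability uses a hover-and-fly route whose number of classes does not grow with $n$. The converse assigns prices to travel and to waiting in each phase of an arbitrary route. At fixed prices the problem splits over cells, and the minimax theorem then removes the prices. Convexity of $\G_f$, which comes from time-sharing, is what permits this last step.

\section{Minimum Latency Characterization}
\subsection{Limit Law}
By Lemma \ref{lem:Gf}, $\G_f$ has a unique element $H^*$ of least $L^2$ norm, and
\begin{align}\label{eq:proj}
\|H\|_2^2\ge\|H^*\|_2^2+\|H-H^*\|_2^2\qquad\text{for all }H\in\G_f.
\end{align}

\begin{theorem}\label{thm:limit}
For every $d\ge2$ and every law $\mu$ on $[0,1]^d$,
\begin{align}\label{eq:limit}
\lim_{n\to\infty}\frac{L_n}{n^{2-1/d}}=\Lambda(f)\triangleq\frac12\min_{H\in\G_f}\|H\|_2^2
\end{align}
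a.s. and in mean. Moreover, a.s., every sequence of routes $\sigma_n$ with latency $L_n+o(n^{2-1/d})$ satisfies $\|N_{\sigma_n}-N_{H^*}\|_1\to0$.
\end{theorem}
\begin{proof}
By the Borel--Cantelli lemma, a.s. both parts of Theorem \ref{thm:region} hold for all large $n$ with some $\epsilon_n\to0$. Achievability of $H^*$ and Lemma \ref{lem:profile} give $L_n/n^{2-1/d}\le\Lambda(f)+\epsilon_n$. For any route $\sigma_n$, the converse supplies $H_n\in\G_f$ with
\begin{align}\label{eq:sandwich}
\int N_{\sigma_n}\ge\int N_{H_n}(\cdot+\epsilon_n)\ge\tfrac12\|H_n\|_2^2-\epsilon_n\ge\Lambda(f)-\epsilon_n.
\end{align}
This proves a.s. convergence. Convergence in mean follows because $L_n\le\kappa n^{2-1/d}$.

If $\sigma_n$ is asymptotically optimal, every term in \eqref{eq:sandwich} tends to $\Lambda(f)$. By \eqref{eq:proj}, $H_n\to H^*$ in $L^2$, and hence in $L^1$ because of the common majorant. Lemma \ref{lem:profile} then gives $N_{H_n}(\cdot+\epsilon_n)\to N_{H^*}$ in $L^1$. Finally, $N_{\sigma_n}-N_{H_n}(\cdot+\epsilon_n)$ is nonnegative and its integral tends to zero.
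\end{proof}

The last assertion says that the empirical law of the normalized waiting times converges in Wasserstein distance to a deterministic law.

\subsection{Other Objectives}
\begin{corollary}
Let $\Psi$ be continuous and nondecreasing on $[0,\infty)$ with $\Psi(0)=0$, and let $0<q\le1$. Then a.s.
\begin{align}
\min_\sigma\frac1n\sum_{i=1}^n\Psi\Big(\frac{w_i(\sigma)}{n^{1-1/d}}\Big)\to\inf_{H\in\G_f}\int N_H\dd\Psi.
\end{align}
Also, the length of the shortest path through $\lceil qn\rceil$ of the customers, divided by $n^{1-1/d}$, tends a.s. to $\inf\{\tau\ge0:N_H(\tau)\le1-q\text{ for some }H\in\G_f\}$.
\end{corollary}
\begin{proof}
Each $N_H$ is the survival function of a random variable with values in $[0,\|e\|_1]$. Theorem \ref{thm:region} compares these variables with the normalized waiting time of a random customer, in stochastic order and up to a shift by $\epsilon$. The first claim follows from uniform continuity of $\Psi$ on bounded intervals. The second follows by comparing $q$-quantiles.
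\end{proof}

\section{Comparison with Density-Ordered Touring}
Assume in this section that $\int f>0$. Put $M(v)=\int_{\{r>v\}}f$, so that $I(f)=\frac12\|M\|_2^2$. Density-ordered touring selects $\one_{(0,\beta)}$ at every location. Its profile is $H_0=M(\cdot/\beta)$, and its normalized latency is $\frac12\|H_0\|_2^2=\beta I(f)$.

\begin{theorem}\label{thm:strict}
For every $f$ with $\int f>0$, we have $\Lambda(f)<\beta I(f)$.
\end{theorem}
\begin{proof}
Let $r_1$ be a median of $r$ under the measure $f\dd x$, so that $m_1=\int_{\{r\ge r_1\}}f>0$. Choose $r_0>0$ such that $A=\{r_0\le r\le r_1\}$ has $\int_Af>0$. Take $p$ and $G$ from Proposition \ref{prop:skip} with $J>\|H_0\|_1/(r_0m_1)$. Let $H_1\in\G_f$ be obtained by selecting $G$ on $A$ and $\one_{(0,\beta)}$ elsewhere. Since $H_0(u)\ge m_1$ for $u<\beta r_1$,
\begin{align*}
\langle H_0,H_1-H_0\rangle&\le\int_Af(x)\Big[p\|H_0\|_1-\int_{(\beta-Jp)r(x)}^{\beta r(x)}H_0\Big]\dd x\\
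&\le p\big(\|H_0\|_1-Jr_0m_1\big)\int_Af<0.
\end{align*}
For small $\lambda>0$, the time-shared profile $(1-\lambda)H_0+\lambda H_1\in\G_f$ therefore has smaller norm than $H_0$.
\end{proof}

To find the best constants in \eqref{eq:BJJ}, define
\begin{align}
\alpha=\min_{G\in\G}\|G\|_2^2,\qquad\bar\alpha=\min_{G\in\G}\Big(\int_0^\infty\frac{G(u)}{2\sqrt u}\dd u\Big)^2.
\end{align}
Both functionals are continuous on $\G$, since its members lie between $0$ and $1$. Hence the minima exist. In terms of the travel cost $\xi$ and an independent copy $\xi'$, the two functionals are $\E\min(\xi,\xi')$ and $(\E\sqrt\xi)^2$.

\begin{theorem}\label{thm:sharp}
We have $0<\alpha<\bar\alpha\le\beta$, and
\begin{align}\label{eq:sharp}
\alpha I(f)\le\Lambda(f)\le\bar\alpha I(f).
\end{align}
The left inequality is an equality if and only if $f$ is almost everywhere constant on $\{f>0\}$. The supremum of $\Lambda(f)/I(f)$ over probability densities equals $\bar\alpha$.
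\end{theorem}
\begin{proof}
See Appendix D.
\end{proof}

In particular, uniform customers in the unit cube have $L_n\sim(\alpha/2)n^{2-1/d}$ with $\alpha<\beta$. In \eqref{eq:BHH}, the constant for uniform points is correct for every density. For latency, the corresponding formula $\alpha I(f)$ is too small for every nonuniform density.

\section{Concluding Remarks}
Viewing the repairman as a vehicle that time-shares among fixed locations turns a nonlocal routing problem into a projection onto a convex set. This yields a limit law for the minimum latency and a unique limiting distribution of waiting times. It also shows that the limit is neither attained by density-ordered touring nor a universal multiple of $I(f)$. Some questions remain.
\begin{itemize}
\item Like $\beta$, the constants $\alpha$ and $\bar\alpha$ are not known in closed form. Our proof that $\alpha<\beta$ uses rare configurations and gives no useful numerical gap. We do not know whether $\bar\alpha=\beta$.
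\item Our results are of first order. The rate of convergence in \eqref{eq:limit} and the size of the fluctuations of $L_n$ are not determined here.
\end{itemize}

\appendices
\section*{Appendix A: Proof of Proposition \ref{prop:G}}
For 1), compactness follows from Helly's theorem and the majorant $e$. Let $G,G'\le e$ be profiles of feasible lists. Divide $[0,t]^d$ into $q^d$ equal cubes, with $q$ fixed. Use the first list in $k$ of them and the second in the others. Joining the paths of a class across cubes costs at most $q^d\sqrt d\,t=o(t^d)$. Thus $\lambda G+(1-\lambda)G'$ is the profile of a feasible list for $\lambda=k/q^d$. Taking closures proves convexity.

For 2), order the list so that $s_1\le\dots\le s_K$. Put $s_0=0$ and $q_j=\sum_{i\ge j}p_i$. Its profile $G$ equals $q_j$ on $[s_{j-1},s_j)$, so $G\le e$ on this interval whenever $s_j\le\kappa q_j^{-1/d}$. If this holds for all $j$, then $G\in\G$. Otherwise let $j$ be the first index at which it fails. Merge classes $j,\dots,K$ into one class $(q_j,s')$ with $s'=\kappa q_j^{-1/d}<s_j$. The new list is feasible by Lemma \ref{lem:geo}, and its profile $G'$ is at most $G$. For $u<s_{j-1}$ we have $G'\le G\le e$. For $u\ge s_{j-1}$ we have $G'(u)=q_j\one\{u<s'\}\le e(u)$. Hence $G'\in\G$.

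For 3), Lemma \ref{lem:cell} with one class and $t_0\to\infty$ gives feasible lists $(1,s)$ with $s\to\beta$. So $(1,\beta)$ is feasible, and $\one_{(0,\beta)}\in\G$ because $\beta\le\kappa$. Joining the $K$ paths in \eqref{eq:feasible} gives a path through $\Pi_t$. By the BHH theorem, every feasible list therefore has $\|G\|_1=\sum_jp_js_j\ge\beta$.

Finally, fix $u>0$, and call a point of $\Pi_t$ crowded if another point lies within distance $2u$. The expected number of crowded points is at most $(4u)^dt^d$. With probability at least $1/2$, their number is at most twice this. Every edge leaving an uncrowded point has length at least $2u$. Sum \eqref{eq:feasible} over the classes with $s_j\le u$, whose total mass is $p=1-G(u)$. Letting $t\to\infty$ and then $\epsilon\to0$ gives $pu\ge2u\big(p-2(4u)^d\big)$. Hence $1-G(u)\le4(4u)^d$. This inequality and $\|G\|_1\ge\beta$ both pass to the closure.

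\section*{Appendix B: Proof of Proposition \ref{prop:skip}}
Put $h=3(J+\beta)$, and fix an integer $k$ with $2\kappa k^{-1/(d-1)}\le1/2$. A \emph{box} is a cube of side $2kh$, divided into $k^d$ subcubes of side $2h$. Call a box \emph{sparse} if each subcube contains exactly one Poisson point, and this point lies in the concentric cube of side $h$. This event has positive probability. Let $t$ be a multiple of $2kh$, and tile $[0,t]^d$ with boxes. Let $Z_2$ consist of the points in sparse boxes, and let $Z_1=\Pi_t\setminus Z_2$. Then $\E|Z_2|=pt^d$, where $p\in(0,1)$ does not depend on $t$.

Take a closed polygonal tour through $\Pi_t\cup\{0\}$ of length at most $T(\Pi_t)+2\sqrt d\,t$. In the interior of each sparse box, delete the maximal arcs on which its points are first visited. There are at most $k^d$ such arcs. Their ends lie on the boundary of the box, since the tour passes through the origin. The open balls of radius $h/2$ about the $k^d$ points are disjoint and lie inside the box. The arc through the center of such a ball travels at least $h$ within it. The deleted length is therefore at least $k^dh$.

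On the ends of the deleted arcs, add the cycle and matching from Lemma \ref{lem:geo}. Their length is at most
\begin{align*}
\kappa(2kh)k^{d\theta}=2\kappa k^{-1/(d-1)}k^dh\le k^dh/2.
\end{align*}
Do this in every sparse box. The cycles restore connectivity and the matchings restore even degrees. An Euler circuit visits $Z_1$, so
\begin{align}
T(Z_1)\le T(\Pi_t)+2\sqrt d\,t-\frac h2|Z_2|.
\end{align}
For large $t$, Lemma \ref{lem:cell} now gives a feasible list $(1-p,s_1),(p,s_2)$ with
\begin{align*}
0<s_1\le\frac{\beta-hp/3}{1-p}=\beta-\frac{Jp}{1-p}\le\beta-Jp.
\end{align*}
Its profile is at most $\one_{(0,\beta-Jp)}+p$. Part 2) of Proposition \ref{prop:G} supplies the required $G$.

\section*{Appendix C: Proof of Theorem \ref{thm:region}}
We first prove both statements for a Poisson process $Y$ of intensity $ng$, with $\G_g$ in place of $\G_f$. Here $\int g\le1$, and $g$ is constant on the cubes of a finite grid. Let $Q_i$ be the cubes on which $g=g_i>0$, and put $r_i=g_i^{-1/d}$ and $m_i=g_i|Q_i|$. The last step transfers the result to $\mu$.

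\emph{Step 1: Achievability.} By compactness and Lemma \ref{lem:profile}, it suffices to treat each member of a finite net of $\G_g$. By \eqref{eq:step}, we may take these members to be $H=\sum_im_iG_i(\cdot/r_i)$, where $G_i$ is the profile of a feasible list $(p_{ij},s_{ij})_j$.

Magnifying $Y\cap Q_i$ by $(ng_i)^{1/d}$ gives a copy of $\Pi_t$ with $t^d=nm_i$. Apply \eqref{eq:feasible} in every $Q_i$. Then w.o.p. $Y$ satisfies the hypothesis of Lemma \ref{lem:HF} with a list whose entries are within any prescribed distance of $(m_ip_{ij},r_is_{ij})_{i,j}$. The profile of this list is therefore as close to $H$ in $L^1$ as we wish. The number of classes is fixed, so $\eta\to0$ in Lemma \ref{lem:HF}. Lemma \ref{lem:profile} completes the step.

\emph{Step 2: Converse at fixed prices.} For a route $\sigma$ through $Y$, put
\begin{align}\label{eq:Bsigma}
B_\sigma(u)=\min_{\tau\ge0}\{\tau+uN_\sigma(\tau)\}.
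\end{align}
Let $u_k=k\epsilon$ for $1\le k\le K$, where $K$ is so large that $\int_{u_K}^\infty H\le\epsilon$ for all $H\in\G_g$. Fix a probability vector $\nu=(\nu_1,\dots,\nu_K)$. We claim that w.o.p. all routes satisfy
\begin{align}\label{eq:price}
\sum_k\nu_kB_\sigma(u_k)\ge\min_{H\in\G_g}\sum_k\nu_kB_H(u_k)-\epsilon.
\end{align}

Magnify space by $n^{1/d}$. The intensity in $Q_i$ becomes $g_i$, and normalized time $\tau$ corresponds to distance $n\tau$. Let $\tau_k$ attain the minimum in \eqref{eq:Bsigma} at $u_k$. Adding the optimality inequalities for $u_k$ and $u_{k+1}$ gives $N_\sigma(\tau_k)\ge N_\sigma(\tau_{k+1})$. The inequality for $u_k$ then gives $\tau_k\le\tau_{k+1}$.

Cut the route at these times into curves $\Gamma_0,\dots,\Gamma_K$. Let $S_j$ be the customers served on $\Gamma_j$, where a customer at a cut belongs to the earliest such curve. With $a_j=\sum_{k>j}\nu_k$ and $b_j=\sum_{k\le j}\nu_ku_k$, we have
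\begin{align}\label{eq:phases}
n\sum_k\nu_kB_\sigma(u_k)=\sum_{j=0}^K\big(a_j\len(\Gamma_j)+b_j|S_j|\big).
\end{align}
The prices do not depend on the route. They satisfy $0\le a_j\le1$, $b_j\ge0$ and
\begin{align}\label{eq:tangent}
a_js+b_j\ge\sum_k\nu_k\min(s,u_k)\qquad\text{for all }s\ge0.
\end{align}

Fix $t\ge1$. Pack the magnified $Q_i$ with a grid of $(1+o(1))nm_i/t^d$ cells of side $r_it$. After scaling by $1/r_i$, the points of each cell form an independent copy $Z$ of $\Pi_t$. Define
\begin{align}\label{eq:F}
F_i(Z)=\min\sum_{j=0}^K\big(a_jr_iT(Z_j)+b_j|Z_j|\big),
\end{align}
where the minimum is over partitions of $Z$ into possibly empty sets $Z_0,\dots,Z_K$. Apply part 3) of Lemma \ref{lem:geo} to each $\Gamma_j$ in each cell. It shows that \eqref{eq:phases} is at least
\begin{align}\label{eq:cells}
\sum_i\ \sum_{\text{cells of }Q_i}\Big[F_i(Z)-(K+1)\kappa r_it(1+|Z|)^\theta\Big].
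\end{align}
This bound is the same for all routes. By Jensen's inequality, the subtracted term has mean $O(t^{1+d\theta})=o(t^d)$ as $t\to\infty$.

Choose a minimizing partition in \eqref{eq:F}, breaking ties lexicographically. This is a measurable rule, so Lemma \ref{lem:cell} turns it into a feasible list $(p_j,s_j)$. By Proposition \ref{prop:G}, the profile of this list is at least some $G_i\in\G$. Using \eqref{eq:tangent}, we obtain
\begin{align*}
t^{-d}\,\E F_i(\Pi_t)&\ge\sum_jp_j(a_jr_is_j+b_j)-2(K+1)\sqrt d\,r_it^{1-d}\\
&\ge\sum_k\nu_k\int_0^{u_k}G_i(u/r_i)\dd u-2(K+1)\sqrt d\,r_it^{1-d}.
\end{align*}
Put $H=\sum_im_iG_i(\cdot/r_i)\in\G_g$. If $t$ is fixed large enough, the mean of \eqref{eq:cells} is at least $n\big(\sum_k\nu_kB_H(u_k)-\epsilon/2\big)$ for all large $n$. For each $i$, the summands are i.i.d. and have exponential moments. The Chernoff bound proves \eqref{eq:price}.

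\emph{Step 3: Removing the prices.} We have $|Y|\le2n$ w.o.p. In that case all $B_\sigma(u_k)$ and $B_H(u_k)$ lie in $[0,2u_K]$, so both sides of \eqref{eq:price} are uniformly Lipschitz in $\nu$. Apply Step 2 to a finite net of probability vectors. It follows that w.o.p., for every route,
\begin{align*}
\min_\nu\max_{H\in\G_g}\sum_k\nu_k\big(B_\sigma(u_k)-B_H(u_k)\big)\ge-2\epsilon.
\end{align*}
The vectors $(B_H(u_k))_k$ form a compact convex subset of $\mathbb R^K$. By the minimax theorem, each route has one $H\in\G_g$ with $B_\sigma(u_k)\ge B_H(u_k)-2\epsilon$ for all $k$.

The function $B_\sigma$ is nonnegative and nondecreasing. The function $B_H$ is $1$-Lipschitz, vanishes at zero, and grows by at most $\epsilon$ after $u_K$. Thus $B_\sigma\ge B_H-3\epsilon$ everywhere. By \eqref{eq:NH} and \eqref{eq:Bsigma}, this gives $N_\sigma(\tau)\ge N_H(\tau+3\epsilon)$ for all $\tau$. Since $\epsilon$ is arbitrary, the converse holds for $Y$.

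\emph{Step 4: General distributions.} Fix $\delta>0$. Let $g$ be the average of $f$ on the cubes of a grid so fine that $\|f-g\|_1\le\delta$. Fix a Lebesgue null set carrying the singular part of $\mu$. Split the sample $X=\{X_1,\dots,X_n\}$, counted with multiplicity, into the points $X^{\rm s}$ in this set and the remaining points $X^{\rm a}$.

Replacing $n$ by an independent Poisson number of mean $n$ changes at most $\delta n$ points w.o.p., and turns $X^{\rm a}$ into a Poisson process of intensity $nf$. Thinning and superposition change this intensity to $ng$. They affect a Poisson number of points with mean at most $\delta n$. We obtain a coupling in which $|X^{\rm a}\triangle Y|\le3\delta n$ w.o.p.

By regularity of measures, all but $\delta$ of the singular mass is covered by finitely many equal grid cubes of total volume at most $\delta$. Say there are $q$ of them. Then w.o.p. at most $2\delta n$ points of $X^{\rm s}$ lie outside these cubes. Lemma \ref{lem:geo} and H\"older's inequality give
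\begin{align*}
T(X^{\rm s})\le\kappa\big(\delta^{1/d}+(2\delta)^{1-1/d}\big)n^{1-1/d}+q\sqrt d.
\end{align*}
Hence w.o.p. both $T(X\setminus Y)+\sqrt d$ and $T(Y\setminus X)+\sqrt d$ are at most $\eta n^{1-1/d}$, where $\eta=\eta(\delta)\to0$ as $\delta\to0$.

Given a route $\sigma$ through one of $X,Y$, form a route $\sigma'$ through the other. Serve the new points first along a shortest path, and then serve the common points in the order of $\sigma$. By the triangle inequality, $N_{\sigma'}(\tau+\eta)\le N_\sigma(\tau)$ for all $\tau\ge0$. Both statements therefore transfer from $Y$ to $X$ with an extra shift $\eta$. By Lemmas \ref{lem:profile} and \ref{lem:Gf}, replacing $\G_g$ by $\G_f$ costs a further shift of at most $2\|e\|_1\delta^{1-1/d}$. Choosing $\delta$ small proves the theorem.

\section*{Appendix D: Proof of Theorem \ref{thm:sharp}}
Proposition \ref{prop:G} gives $\alpha>0$ and $\bar\alpha\le\beta$. If $f$ is constant on $\{f>0\}$, then \eqref{eq:step} gives $\Lambda(f)=\alpha I(f)$. Theorem \ref{thm:strict} therefore implies $\alpha<\beta$.

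\emph{Step 1: The upper bound.} Select everywhere a profile $G(u)=\Prb(\xi>u)$ that attains $\bar\alpha$. Then \eqref{eq:select} becomes $H(u)=\E M(u/\xi)$. By Minkowski's inequality, $\|H\|_2\le\E\sqrt\xi\,\|M\|_2$. Hence $\Lambda(f)\le\bar\alpha I(f)$.

\emph{Step 2: The lower bound.} Let $G^*$ be the element of $\G$ of least $L^2$ norm. Take a selection with profile $H$. Since profiles are nonincreasing,
\begin{align*}
D(x,y)=\big\langle G_x(\cdot/r(x)),G_y(\cdot/r(y))\big\rangle-\min\{r(x),r(y)\}\langle G_x,G_y\rangle\ge0.
\end{align*}
For a set $A$ with $\int_Af>0$, let $G[A]\in\G$ be the $f$-weighted average of $G_x$ over $A$. Write $\min\{r(x),r(y)\}=\int_0^\infty\one\{r(x)>v\}\one\{r(y)>v\}\dd v$ and expand $\|H\|_2^2$. Using \eqref{eq:proj} for $\G$, we get
\begin{align}
\|H\|_2^2&=\iint f(x)f(y)D(x,y)\dd x\dd y+\int M(v)^2\big\|G[r>v]\big\|_2^2\dd v\nonumber\\
&\ge\iint f(x)f(y)D(x,y)\dd x\dd y+2\alpha I(f)+\int M(v)^2\big\|G[r>v]-G^*\big\|_2^2\dd v,\label{eq:lower}
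\end{align}
where the integrals in $v$ run over $\{M>0\}$. Taking closures gives $\Lambda(f)\ge\alpha I(f)$.

\emph{Step 3: The equality case.} Suppose that $\Lambda(f)=\alpha I(f)$ but $r$ is not almost everywhere constant. Take selections whose profiles tend to $H^*$. Both integrals in \eqref{eq:lower} tend to zero. Along a subsequence, $G[r>v]\to G^*$ in $L^2$ for almost every $v$ with $M(v)>0$.

Choose three such values $0<v_0<v_1<v_2$ for which $A=\{v_0<r\le v_1\}$ and $A'=\{r>v_2\}$ have positive mass. Then $G[A']\to G^*$ and, by subtraction, $G[A]\to G^*$. Put $\rho=v_2/v_1>1$. On $A\times A'$ we have $D(x,y)\ge v_0\langle G_x,G_y(\cdot/\rho)-G_y\rangle\ge0$. Integrating and passing to the limit gives
\begin{align*}
0=\langle G^*,G^*(\cdot/\rho)-G^*\rangle=\E\min(\xi,\rho\xi')-\E\min(\xi,\xi'),
\end{align*}
where $\xi,\xi'$ are independent with survival function $G^*$. These variables are positive by Proposition \ref{prop:G}, so the equality forces $\Prb(\xi'<\xi)=0$. Hence $\xi$ is constant and $\alpha=\|G^*\|_1\ge\beta$, a contradiction.

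Thus $\alpha I(f)<\Lambda(f)$ for every nonuniform density. Together with Step 1, this gives $\alpha<\bar\alpha$.

\emph{Step 4: Sharpness of $\bar\alpha$.} For $a>1$, let $R\in[1,a]$ satisfy $\Prb(R>v)=v^{-1/2}$ for $1\le v<a$. Choose $c>0$ with $\E(cR)^d=1$. Let $\zeta$ be the quantile function of the probability law $v^d\,\Prb(cR\in{\rm d}v)$, and put $f_a(x)=\zeta(x_1)^{-d}$, where $x_1$ is the first coordinate of $x$. Then $f_a$ is a probability density under which $r$ has the law of $cR$.

Removing the factor $c$ dilates all profiles alike and leaves $\Lambda/I$ unchanged, so we compute without it. Then $\|M\|_2^2=1+\log a$. Fix $b>1$, let $a>b^2$, and put
\begin{align*}
\eta_b=b^{-1/2}+\int_b^\infty\frac{e(y)}{2\sqrt y}\dd y.
\end{align*}
Note that $\eta_b\to0$ as $b\to\infty$. Take $b$ large enough that $\eta_b<\sqrt{\bar\alpha}$. Every $G\in\G$ satisfies $\int_{1/b}^bG(y)y^{-1/2}\dd y\ge2(\sqrt{\bar\alpha}-\eta_b)$.

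Let $\phi(u)=u^{-1/2}\one\{1<u<a\}$, so that $\|\phi\|_2^2=\log a$. For the profile $H$ of any selection, keep only the locations with $b\le r\le a/b$ and substitute $u=ry$. This gives
\begin{align*}
\langle H,\phi\rangle\ge2(\sqrt{\bar\alpha}-\eta_b)\,\E\big[\sqrt R\,\one\{b\le R\le a/b\}\big]=(\sqrt{\bar\alpha}-\eta_b)\log(a/b^2).
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
\frac{\Lambda(f_a)}{I(f_a)}\ge\frac{(\sqrt{\bar\alpha}-\eta_b)^2\log^2(a/b^2)}{(1+\log a)\log a}.
\end{align*}
Letting $a\to\infty$ and then $b\to\infty$ shows that the supremum is $\bar\alpha$.

\end{document}
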